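# Multi-Instantons in $\mathcal N=2$ $Sp(N)$ Superconformal Gauge Theories at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the $O(k)$ ADHM integral, for all $k$ and $N$, in the $\mathcal N=2$ $Sp(N)$ theory with one antisymmetric and four fundamental hypermultiplets. The flavour masses are arbitrary, and the equivariant parameters lie on a locus that contains the round four-sphere. The instanton partition function turns out to be a Wronskian of $N$ Virasoro blocks. The sphere partition function is therefore a determinant of derivatives of the rank one result, and it obeys a Toda equation with all instantons included. This determines the integrated correlators of four $SO(8)$ currents at finite $N$, and reduces S-duality at every rank to Liouville crossing. At large $N$ we recover the $F^4$ couplings of type I′ theory at every instanton number, with exponentially small corrections.

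## 1 Introduction

Instantons provide one of the few tests of the AdS/CFT correspondence at finite string coupling. A simple example with flavour is the $Sp(N)$ theory on $N$ D3-branes at an O7-plane with its D7-branes. Gava, Narain and Sarmadi [1] showed that at large $N$ the $k$-instanton contribution to the correlator of four flavour currents is an $AdS_5$ diagram with an $F^4$ vertex, multiplied by an $O(k)$ D-instanton integral (see also [2]). They took the value of this integral from heterotic duality.

The D-instanton integral was later computed through $k=5$ [3] and related to the $SU(2)$ Seiberg–Witten solution [4]. Localization made integrated current correlators accessible, as mass derivatives of the sphere free energy [5]. Beccaria, Korchemsky and Tseytlin [6] found a Toda equation in $N$ for the perturbative free energy, leaving open its extension to instantons. Behan, Chester and Ferrero [7] proposed theta function formulae for the correlators at large $N$. Most recently, Billò et al. [8] identified the correct instanton factor and confirmed those formulae through five instantons. We know of no result valid for all $k$ at finite $N>1$.

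In this paper we obtain such a result. Let $Z^{(N)}$ be the ADHM partition function with $N$ D3-branes, and $\mathfrak q=16q$ its counting parameter. Take $\epsilon_1=b$, $\epsilon_2=1/b$ and antisymmetric mass $m=(\epsilon_2-\epsilon_1)/2$. Put $Q=b+1/b$ and $\Delta_i=Q^2/4-a_i^2$, where $a_i$ are the Coulomb parameters. We shall prove that

$$
\frac{Z^{(N)}}{Z^{(0)}}=\frac{\det_{1\le i,j\le N}\big[(\Delta_i+q\partial_q)^{j-1}H(\Delta_i,q)\big]}{\prod_{i<j}(\Delta_j-\Delta_i)}, \tag{1.1}
$$

where $H$ is Zamolodchikov's elliptic four-point block. It follows that the sphere partition functions satisfy

$$
\mathcal Z_N=\det_{0\le i,j<N}\big[(q\partial_q)^i(\bar q\partial_{\bar q})^j\mathcal Z_1\big]. \tag{1.2}
$$

At $b=1$ the antisymmetric hypermultiplet is massless, so (1.2) applies to the theory of [1] with arbitrary flavour masses.

Section 2 defines the measure and describes the solutions of the constraints. In section 3 we evaluate the integral as a sum over sets of rectangles, and in section 4 we derive (1.1). Section 5 treats the correlators at finite $N$, and section 6 the large-$N$ limit. Section 7 contains our conclusions.

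## 2 ADHM measure for $Sp(N)$ instantons

### 2.1 Moduli and constraints

Let $K=\mathbb C^k$ be the vector representation of $G=O(k)$, and $W=\mathbb C^{2N}$ the fundamental of $Sp(N)$, with symplectic form $\Omega$. The bosonic moduli span a space $V$. They are four symmetric matrices $X_a$ and a $k\times 2N$ matrix $w$. We set

$$
\epsilon_\pm=\tfrac12(\epsilon_1\pm\epsilon_2),\qquad \epsilon_{3,4}=-\epsilon_+\pm m,\qquad t_a=e^{\epsilon_a},\qquad t_\pm=e^{\epsilon_\pm}.
$$

If $x,x'$ are weights of $K$, the entries of $X_a$ have weights $x+x'+\epsilon_a$, and those of $w$ have weights $x\pm a_i+\epsilon_+$. The constraints are

$$
\begin{aligned}
E&=\big([X_1,X_2]+w\Omega w^T,\ [X_1,X_3],\ [X_2,X_3],\ X_3w\big),\\
J&=\big([X_3,X_4],\ [X_4,X_2],\ [X_1,X_4],\ X_4w\big),\\
\mu_{\mathbb R}&=\textstyle\sum_a[X_a,X_a^\dagger]+ww^\dagger-\bar w w^T .
\end{aligned} \tag{2.1}
$$

Here $E$ takes values in a space $F$ and $J$ in its dual. With the pairing suitably normalized, the Jacobi identity gives $E\cdot J=0$. Hence $E+\bar J$ vanishes only when $E=J=0$.

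We use the same letter for a representation and its character. We orient $V$ by treating $\bar X_4$ as holomorphic, which fixes the overall sign for each $k$. The fields minus the constraints and gauge parameters then have character

$$
\mathcal T=(t_1+t_2+t_3+t_4^{-1})S^2K-(1+t_1t_2+t_1t_3+t_2t_3)\Lambda^2K+t_+(1-t_3)KW. \tag{2.2}
$$

From now on $m=-\epsilon_-$, that is,

$$
\epsilon_3=-\epsilon_1,\qquad \epsilon_4=-\epsilon_2. \tag{2.3}
$$

The parameters $\epsilon_1,\epsilon_2$ are independent unless stated otherwise.

### 2.2 Multi-instanton measure

The D-instanton matrix integral is the equivariant integral of the Euler class of the constraints [9,10]. Let $T_k$ be a maximal torus of $G$, and let $n_k=2^{n+\chi}n!$ be the order of the Weyl group, where $k=2n+\chi$ and $\chi=0,1$. Choose $\zeta\in\mathfrak t_k$ with rationally independent entries. For an invariant polynomial $\mathcal O$ in the weights of $K$, define

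$$
\langle\mathcal O\rangle_k=\frac1{n_k}\int_{V^\circ/T_k} e\big(F\oplus\mathfrak g,\sigma\big)\;e(\mathfrak g/\mathfrak t_k)\;\mathcal O,\qquad \sigma=(E+\bar J,\ \mu_{\mathbb R}-\zeta). \tag{2.4}
$$

Here $e(\,\cdot\,,\sigma)$ is the Euler class supported on the zeros of $\sigma$, and $V^\circ$ is the open set where $T_k$ has finite stabilizers. All zeros lie in $V^\circ$. Indeed, a point fixed by a circle with generator $\lambda$ has ${\rm tr}\,\lambda\mu_{\mathbb R}=0$, whereas ${\rm tr}\,\lambda\zeta\neq0$. The two copies of $\mathfrak g/\mathfrak t_k$ in (2.4) form the Vandermonde determinant, as in Martin's abelianization formula [11].

The integral is defined by localization [12] with respect to the torus $T$ with parameters $(\epsilon_1,\epsilon_2,a_i)$. This requires the $T$-fixed zeros of $\sigma$ to form a compact set. We use two standard properties.

(A) The integral depends only on a neighbourhood of the fixed zeros. It is unchanged by deformations of $\sigma$ that keep them compact. Components of $\sigma$ that vanish transversally can be solved.

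(B) If the zeros fixed by a subtorus are compact, the integral restricts to that subtorus without a pole, and can be computed there.

Where the weights form a projective arrangement, (2.4) gives the usual Jeffrey–Kirwan residue of (2.2), with vector $\zeta$ [10,13]. At other points the residue prescription needs a regulator, such as relaxing $\sum\epsilon_a=0$. We work with the supersymmetric integral (2.4) itself, and neither use such a regulator nor prove that it is harmless for every $k$.

The D7-branes contribute fermionic determinants, so that

$$
Z^{(N)}=\sum_{k\geq0}\mathfrak q^k\Big\langle\prod_{f=1}^4\prod_{x\in K}(m_f+x)\Big\rangle_k . \tag{2.5}
$$

The instanton factor of the four-dimensional theory is $Z^{(N)}/Z^{(0)}$ [8,13].

### 2.3 Invariant solutions

Consider a solution of $E=J=\mu_{\mathbb R}=0$ that is fixed, up to gauge transformations, by a subtorus on which $\epsilon_1,\epsilon_2\ne0$. Then $K$ is graded by weights, and $X_a$ lowers the weight by $\epsilon_a$.

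Let $K_1$ be the subspace generated from $w$ by the $X_a$. Let $K_2$ be its orthogonal complement for the bilinear form. Then $K_2$ is invariant and is annihilated by $w^T$. Taking the trace of $\mu_{\mathbb R}$ over $K_2$ shows that its Hermitian complement is invariant and contains $w$. Therefore $K=K_1\oplus K_2$, and $K_1$ is non-degenerate.

On $K_2$ the $X_a$ are commuting nilpotent matrices. The same trace argument, applied to their common kernel, shows that they vanish. On $K_1$ we have $X_3=X_4=0$, since these matrices commute with the others and annihilate $w$.

The weights of $K_1$ have the form $\pm a_i-\epsilon_+-l_1\epsilon_1-l_2\epsilon_2$ with $l_1,l_2\ge0$, and they are symmetric about the origin. So the solution is zero unless

$$
\pm a_i\pm a_j=r\epsilon_1+s\epsilon_2\quad\text{for some } i,j \text{ and } r,s\ge1. \tag{2.6}
$$

Away from (2.6) the fixed zeros of $\sigma$ are compact, because an unbounded sequence could be rescaled to give a non-zero solution.

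For integers $r,s$ put $p_{rs}=\frac12(r\epsilon_1+s\epsilon_2)$. Take $N=1$ and $a=p_{rs}$ with $r,s\geq1$. Symmetry about the origin confines the weights of $K_1$ to the centred rectangle

$$
R_{rs}=\big\{p_{ij}:\ i=1-r,3-r,\dots,r-1;\ \ j=1-s,3-s,\dots,s-1\big\}. \tag{2.7}
$$

Only one column $w_-$ of $w$ can be non-zero, and it lies at the corner $p_{rs}-\epsilon_+$. Thus $w\Omega w^T=0$, and $X_1,X_2$ commute. If $K_1\neq0$, non-degeneracy requires

$$
u=w_-^TX_1^{r-1}X_2^{s-1}w_-\neq0 . \tag{2.8}
$$

In that case $K_1=\mathbb C[X_1,X_2]/(X_1^r,X_2^s)$ fills the rectangle, and its bilinear form is determined by $u$. By the Kempf–Ness theorem, for $k\ge rs$ each $u\ne0$ gives exactly one $G$-orbit of solutions. Its stabilizer is $O(k-rs)$.

## 3 Exact fixed points at finite $N$

### 3.1 Counting zero modes

A component of the $T$-fixed locus assigns to $K$ a set of weights with multiplicities. These are rational combinations of $\epsilon_1,\epsilon_2,a_i$ and are symmetric about the origin.

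Let $[\,\cdot\,]_0$ denote the multiplicity of the zero weight, and put $d=-[\mathcal T]_0$. The degree of the fixed part of the Euler classes in (2.4) exceeds the real dimension of the component by $2d$. Hence a component with $d>0$ contributes nothing. A component with $d=0$ contributes a number times the product of the non-zero weights, with $\mathcal O$ evaluated at $K$.

Introduce

$$
\Pi=t_++t_+^{-1}-t_--t_-^{-1},\qquad \tilde\Pi=t_++t_+^{-1}+t_-+t_-^{-1},\qquad \Pi K=\sum_pc_p\,e^p,
$$

and $K_{(2)}=\sum_{x\in K}e^{2x}$. On the locus (2.3), adding (2.2) to its conjugate gives

$$
\mathcal T+\bar{\mathcal T}=-\tfrac12(\Pi K)^2+\tfrac12\tilde\Pi^2K_{(2)}+\Pi KW .
$$

Since $c_p=c_{-p}$, it follows that

$$
d=\tfrac14\sum_pc_p^2-\tfrac14[\tilde\Pi^2K_{(2)}]_0-\sum_ic_{a_i}. \tag{3.1}
$$

First consider weights of $K$ off the lattice $\{p_{ij}\}$. They do not contribute to the middle term, and their classes modulo $\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$ come in distinct opposite pairs. Each class produces at least four non-zero $c_p$, two at the ends of its top row and two at the ends of its bottom row. At most one of these sits at a point $\pm a_i$. As $\frac12c^2-c\ge-\frac12$, each pair of classes adds at least $\frac32-\frac12=1$ to $d$.

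Next, a weight $p_{ij}$ on the lattice contributes $g(i)g(j)$ to $[\tilde\Pi^2K_{(2)}]_0$, where

$$
g(i)=2\delta_{i,0}+\delta_{|i|,1}={\rm sgn}(i+1)-{\rm sgn}(i-1).
$$

Write $c_{rs}$ for the coefficient at $p_{rs}$. Summing over $K$ gives $[\tilde\Pi^2K_{(2)}]_0=\sum{\rm sgn}(rs)\,c_{rs}$. The lattice part of $d$ is therefore

$$
\tfrac14\sum_{r,s\in\mathbb Z}c_{rs}\big(c_{rs}-{\rm sgn}(rs)\big)\ \ge\ 0. \tag{3.2}
$$

So $d\geq0$ always. Equality requires that $K$ lie on the lattice and that $c_{rs}\in\{0,{\rm sgn}(rs)\}$.

For such $K$ the last term of (2.2) has no zero weight, so the fixed component is the same as for $N=0$. Hence

$$
\langle\mathcal O\rangle_k=\sum_{K:\ d=0}\omega(K)\,\mathcal O(K)\prod_{i=1}^NY_K(a_i), \tag{3.3}
$$

$$
Y_K(a)=\prod_{x\in K}\frac{(a-x)^2-\epsilon_-^2}{(a-x)^2-\epsilon_+^2}=\prod_{r,s}(a-p_{rs})^{-c_{rs}} .
$$

The weights $\omega(K)$ do not depend on $N$ or on the $a_i$. We may therefore determine them with a single D3-brane.

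### 3.2 Poles in the Coulomb parameter

Let $N=1$ and $r,s\geq1$. We claim that

$$
\lim_{a\to p_{rs}}(p_{rs}^2-a^2)\,\langle\mathcal O(K)\rangle_k=A_{rs}\,\big\langle\mathcal O(K+R_{rs})\big\rangle_{k-rs}\Big|_{a=p_{r,-s}}, \tag{3.4}
$$

$$
A_{rs}=\frac12\prod_{\substack{1-r\le i\le r,\ 1-s\le j\le s\\ (i,j)\ne(0,0),(r,s)}}\frac1{i\epsilon_1+j\epsilon_2}.
$$

The right-hand side is zero for $k<rs$. Otherwise it is averaged over finitely many choices of $\zeta$, a qualification that will shortly become unnecessary. Similar formulae are known for unitary groups, where Young diagrams are available [14]. Here we derive the residue from the flat direction $u$, in the spirit of [15].

**Isolating the flat direction.** The invariant polynomial (2.8) has weight $2(p_{rs}-a)$. Multiplying (2.4) by this weight is the same as adding $u$ to the list of constraints. By section 2.3 the fixed zeros are then compact even at $a=p_{rs}$, so (B) lets us set $a=p_{rs}$.

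The function $u$ is now neutral. By (A) we may replace the constraint $u=0$ by $u=1$, and then scale $\zeta$ towards zero. The fixed zeros approach the single orbit with $u=1$, or disappear if $k<rs$.

Let $v$ be a point of this orbit. Write $K=R\oplus K'$, with $R=R_{rs}$, $k'=k-rs$ and $G'=O(k')$. It is convenient to regard $V/T_k$ as $(V\times G/T_k)/G$. Then $\zeta$ becomes $y=g\zeta g^{-1}$, and $\mathfrak g/\mathfrak t_k$ becomes the tangent bundle of $G/T_k$. We fix the gauge down to $G'$ and linearize at $v$. The equations split into three blocks.

**The $RR$ block.** Put $W'=e^{p_{r,-s}}+e^{-p_{r,-s}}$. Summing geometric series gives

$$
\Pi R=W-W',\qquad \tilde\Pi R_{(2)}=R(W+W').
$$

The linearized ADHM equations for $(X_1,X_2,w)$ are surjective, because $v$ has no stabilizer in $O(R)$. Their solutions modulo gauge have character

$$
(t_1+t_2)S^2R-(1+t_1t_2)\Lambda^2R+t_+RW=t_+R(W+W')=\sum_{i=1-r}^{r}\sum_{j=1-s}^{s}t_1^it_2^j. \tag{3.5}
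$$

The single zero weight is the direction of $u$, and it is removed by $u=1$.

The other fields and equations form a complex

$$
S^2R\longrightarrow\Lambda^2R\oplus\Lambda^2R\oplus(R\otimes W)\longrightarrow S^2R .
$$

The first map is the variation of $E$ with $X_3$. The second is the transpose of the variation of $J$ with $X_4$. A matrix that commutes with $X_1,X_2$ and annihilates $w$ vanishes on $R$, so the first map is injective and the second is surjective. The dimensions add up, so the complex is exact and leaves no zero modes.

**The mixed block.** This consists of two copies of $K'$ tensored with the ADHM complex

$$
R\xrightarrow{\ (X_1,X_2,w^T)\ }R\oplus R\oplus W\longrightarrow R. \tag{3.6}
$$

In one copy the three terms are the gauge parameters, the fields $(X_1,X_2,w)$, and the first component of $E$. In the other they are $X_3$, the last three components of $E$, and $\bar X_4$.

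The first map in (3.6) is injective because $u\neq0$, and the second is its transpose. The middle cohomology is a symplectic space with character $W-\Pi R=W'$. The mixed block thus leaves one field $w'\in K'\otimes W'$ and one constraint valued in $K'\otimes W'$.

**The $K'K'$ block.** Here the linearization vanishes, so the fields $X'_a$ and their constraints all remain.

We now solve the transverse equations. Apart from the usual pairing of $\mu_{\mathbb R}$ with gauge directions, their linearizations are complex linear in $X_{1,2,3},w,\bar X_4$. They therefore produce no sign. The non-zero weights of (3.5) give the factor $A_{rs}/p_{rs}$.

To find the remaining equations, let $\beta_a$ be the mixed block of $X_a$. On the zero modes $\beta_3=\beta_4=0$, while $(\beta_1,\beta_2,w)$ represents $w'$. The $K'K'$ block of the first component of $E$ is

$$
[X_1',X_2']+\beta_1^T\beta_2-\beta_2^T\beta_1+w\Omega w^T=[X_1',X_2']+w'\Omega'w'^T .
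$$

The mixed blocks of $E$ and $J$ project to $X_3'w'$ and $X_4'w'$. The $K'K'$ block of $\mu_{\mathbb R}$ is the moment map of $G'$. So to leading order the equations are (2.1) for $(K',W')$, with real constraint $\mu'_{\mathbb R}={\rm pr}\,y$, where pr is the projection onto $\mathfrak g'$.

Writing $v'=(X_a',w')$, the corrections are $O(|v'|^3+|v'||y|+|y|^2)$. The value $a=p_{r,-s}$ does not satisfy (2.6). Hence on the fixed locus

$$
|E'|+|J'|+|\mu'_{\mathbb R}|\ge {\rm const}\,|v'|^2 .
$$

The rescaling $v'\to\delta v'$, $y\to\delta^2y$ with $\delta\to0$ thus keeps the fixed zeros in a compact set and removes the corrections.

**The flag manifold.** What remains is an integral over $(V'\times G/T_k)/G'$, with an insertion of $e(\mathfrak g/\mathfrak t_k)/n_k$. The group $G'$ has finite stabilizers on the zeros, by the argument below (2.4). We may therefore divide by $T_{k'}$ instead, inserting $e(\mathfrak g'/\mathfrak t_{k'})/n_{k'}$.

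Choose $T_k$ to contain $T_{k'}$ and the gauge transformations that compensate the torus action on $v$. A generic element of $\mathfrak t_k$ then generates an invariant vector field on $G/T_k$, with $n_k$ non-degenerate zeros. This localizes $e(\mathfrak g/\mathfrak t_k)$ at the points where $y$ is a Weyl image of $\zeta$. Each such point gives the integral (2.4) for $k'$ instantons with vector ${\rm pr}\,y$, whose entries are again rationally independent. This proves (3.4).

### 3.3 The sum over rectangles

Invariant polynomials distinguish different $K$, so (3.4) holds term by term in (3.3).

Let $K\ne0$ have $d=0$. The $c_{rs}$ sum to zero and do not all vanish, so $c_{rs}=1$ for some $r,s\ge1$. Then $Y_K$ has a simple pole at $p_{rs}$, and (3.4) gives

$$
\omega(K)\lim_{a\to p_{rs}}(p_{rs}^2-a^2)Y_K(a)=A_{rs}\,\omega(K-R_{rs})\,Y_{K-R_{rs}}(p_{r,-s}). \tag{3.7}
$$

The right-hand side is zero unless $K-R_{rs}$ is itself an allowed configuration.

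For $\alpha=(r,s)$ write $\bar\alpha=(r,-s)$. A single rectangle has

$$
Y_{R_\alpha}(a)=\frac{a^2-p_{\bar\alpha}^2}{a^2-p_\alpha^2}.
$$

Suppose inductively that, at lower instanton number, $\omega$ is independent of $\zeta$ and is supported on sums of distinct rectangles. The right-hand side of (3.7) vanishes if $K-R_{rs}$ already contains $R_{rs}$ as a summand. So both properties hold at instanton number $k$ as well.

For a finite set $S$ of pairs of positive integers, (3.7) is solved by

$$
\omega\Big(\sum_{\alpha\in S}R_\alpha\Big)=\prod_{\alpha\in S}\frac{A_\alpha}{p_{\bar\alpha}^2-p_\alpha^2}\ \prod_{\alpha<\beta}\frac{(p_\alpha^2-p_\beta^2)(p_{\bar\alpha}^2-p_{\bar\beta}^2)}{(p_\alpha^2-p_{\bar\beta}^2)(p_{\bar\alpha}^2-p_\beta^2)}. \tag{3.8}
$$

This is a Cauchy determinant. With $\rho_\alpha=A_\alpha\prod_f\prod_{x\in R_\alpha}(m_f+x)$, the full partition function is

$$
Z^{(N)}=\sum_S\ \det_{\alpha,\beta\in S}\Big[\frac{\mathfrak q^{r_\alpha s_\alpha}\rho_\alpha}{p_{\bar\alpha}^2-p_\beta^2}\Big]\ \prod_{i=1}^N\prod_{\alpha\in S}\frac{a_i^2-p_{\bar\alpha}^2}{a_i^2-p_\alpha^2}. \tag{3.9}
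$$

As a check, for $k\le3$ the contour integral has at most one variable. Taking residues at generic $m$ and then imposing (2.3) gives

$$
\omega(R_{11})=-\frac1{2\epsilon_1^2\epsilon_2^2},\qquad \omega(R_{21})=\frac1{8\epsilon_1^4\epsilon_2^2(\epsilon_2^2-\epsilon_1^2)},
$$

$$
\omega(R_{31})=-\frac1{72\,\epsilon_1^6\epsilon_2^2(\epsilon_2^2-\epsilon_1^2)(\epsilon_2^2-4\epsilon_1^2)},
$$

$$
\omega(R_{11}+R_{21})=-\frac{4\epsilon_2^2-9\epsilon_1^2}{144\,\epsilon_1^6\epsilon_2^4(\epsilon_2^2-\epsilon_1^2)(4\epsilon_2^2-\epsilon_1^2)} .
$$

All four agree with (3.8).

## 4 Multi-instantons and Virasoro blocks

Set $\epsilon_1=b$, $\epsilon_2=1/b$ and

$$
m_{1,2}=\lambda_1\pm\lambda_2,\qquad m_{3,4}=\lambda_4\pm\lambda_3,\qquad h_j=Q^2/4-\lambda_j^2 .
$$

Consider the Virasoro block with central charge $1+6Q^2$, dimensions $h_1,\dots,h_4$ at $0,z,1,\infty$, and internal dimension $\Delta$. Zamolodchikov [16] showed that it equals

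$$
(16q)^{\Delta-Q^2/4}\,z^{Q^2/4-h_1-h_2}(1-z)^{Q^2/4-h_2-h_3}\,\theta_3^{\,3Q^2-4\sum h_j}\,H(\Delta,q), \tag{4.1}
$$

where $q=e^{i\pi\tau}$, $z=\theta_2^4/\theta_3^4$, and

$$
H(\Delta)=1+\sum_{r,s\ge1}\frac{(16q)^{rs}\rho_{rs}}{\Delta-\Delta_{rs}}\,H(\Delta_{rs}+rs),\qquad \Delta_{rs}=\frac{Q^2}4-p_{rs}^2. \tag{4.2}
$$

For $N=1$, put $\Delta=Q^2/4-a^2$ and $\mathfrak q=16q$. By (3.9), the ratio $Z^{(1)}/Z^{(0)}$ tends to 1 at large $\Delta$ and has only simple poles. Its residues are given by (3.4). This is precisely (4.2), so $Z^{(1)}/Z^{(0)}=H$, in agreement with the AGT relation [17].

For general $N$ we use the standard uniqueness argument for Baker–Akhiezer functions [18]. Let $\mathcal V$ be the space of series

$$
\psi(\Delta)=\mathfrak q^{\Delta}\sum_{n\ge0}\mathfrak q^n\psi_n(\Delta)
$$

whose coefficients are rational, have at most simple poles at the $\Delta_{rs}$, and obey

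$$
{\rm Res}_{\Delta_{rs}}\psi=\rho_{rs}\,\psi(\Delta_{rs}+rs). \tag{4.3}
$$

The coefficients in this condition do not depend on $\mathfrak q$. So $\mathcal V$ is preserved by $D=q\partial_q$ and by multiplication by $\Delta$-independent series. It contains $f=\mathfrak q^\Delta H$, and hence every $D^jf$.

If all the $\psi_n$ vanish at infinity, then $\psi=0$. Indeed, by (4.3) the first non-zero coefficient would have no poles. Now $\mathfrak q^{-\Delta}D^jf=\Delta^j+O(\Delta^{j-1})$. Hence any element of $\mathcal V$ whose coefficients are $O(\Delta^j)$ is a combination of $f,Df,\dots,D^jf$.

Consider

$$
\Phi_N=\prod_{i<j}(\Delta_j-\Delta_i)\ \mathfrak q^{\sum_i\Delta_i}\ Z^{(N)}/Z^{(0)}
$$

as a function of $\Delta_N$. By (3.3) and (3.7), taking the residue of $Z^{(N)}$ at $\Delta_N=\Delta_{rs}$ shifts $\Delta_N$ by $rs$ and produces the factor

$$
\mathfrak q^{rs}\rho_{rs}\prod_{i<N}\frac{\Delta_{rs}+rs-\Delta_i}{\Delta_{rs}-\Delta_i}.
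$$

The product is exactly what is needed to shift $\Delta_N$ in the Vandermonde determinant. So $\Phi_N$ satisfies (4.3). It grows like $\Delta_N^{N-1}$ with leading coefficient $\Phi_{N-1}$, and it vanishes at $\Delta_N=\Delta_i$ for $i<N$.

By induction on $N$, the Wronskian $\det[D^{j-1}f(\Delta_i)]$ has the same three properties. The difference of the two is a combination of $f,\dots,D^{N-2}f$ that vanishes at $N-1$ points. The matrix $D^{j-1}f(\Delta_i)$ at these points is invertible, since its leading term is a Vandermonde matrix. So the difference is zero:

$$
\Phi_N=\det_{1\le i,j\le N}\big[D^{j-1}f(\Delta_i)\big]. \tag{4.4}
$$

This is (1.1). We derived it for generic $b$. By section 2.3 and (B), the ADHM integrals are regular at $b=1$ for generic $a_i$, so it holds there as well.

## 5 Yang–Mills correlators at finite $N$

### 5.1 The sphere partition function

On the ellipsoid $S^4_b$ we put $a_i=iP_i$ and $m_f=i\mu_f$, with $P_i$ and $\mu_f$ real. The one-loop determinants are products of the Liouville function $\Upsilon$ [19]. On the locus (2.3), each root $x=a_i\pm a_j$ combines with the corresponding weights of the antisymmetric hypermultiplet to give

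$$
\frac{\Upsilon(x)\Upsilon(-x)}{\Upsilon(b+x)\Upsilon(b-x)}=-x^2 .
$$

Up to a factor independent of $\tau$ and $\mu_f$, the partition function is therefore

$$
\mathcal Z_N=\frac1{N!}\int_0^\infty\prod_i dP_i\,\nu(P_i)\prod_{i<j}(P_i^2-P_j^2)^2\ \Big|\mathfrak q^{\sum P_i^2}\frac{Z^{(N)}}{Z^{(0)}}\Big|^2, \tag{5.1}
$$

$$
\nu(P)=\frac{\Upsilon(2iP)\Upsilon(-2iP)}{\prod_f\Upsilon(\frac Q2+i\mu_f+iP)\,\Upsilon(\frac Q2+i\mu_f-iP)} .
$$

By (4.4), the integrand is $\prod_i\nu(P_i)$ times $|\det D^{j-1}f_{P_i}|^2$, where $f_P=\mathfrak q^{P^2}H(Q^2/4+P^2)$. Expanding both determinants and integrating gives

$$
\mathcal Z_N=\det_{0\le i,j<N}\int_0^\infty dP\,\nu(P)\,D^if_P\,\overline{D^jf_P}=\det_{0\le i,j<N}\big[D^i\bar D^j\mathcal Z_1\big], \tag{5.2}
$$

which is (1.2).

At large $P$, the function $16^{2P^2}\nu(P)$ behaves as a power of $P$. So each term of the instanton expansion is an absolutely convergent integral, and (5.2) holds term by term. It also holds for the summed functions wherever the integral for $\mathcal Z_1$ converges locally uniformly. In that case $f_P$ is a holomorphic function of $\tau$ with values in $L^2(\nu)$, and Cauchy's estimates justify differentiating under the integral.

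Sylvester's determinant identity turns (5.2) into

$$
\frac1{\pi^2}\,\partial_\tau\partial_{\bar\tau}\log\mathcal Z_N=\frac{\mathcal Z_{N+1}\mathcal Z_{N-1}}{\mathcal Z_N^2},\qquad \mathcal Z_0=1. \tag{5.3}
$$

Without instantons, this is the equation of [6].

The determinants (5.2) are familiar in another role. At $b=1$ and $\mu_f=0$, the ratio $\mathcal Z_{N+1}/(\mathcal Z_N\mathcal Z_1)$ is the two-point function of $({\rm tr}\,\varphi^2)^N$ in $SU(2)$ SQCD, up to the normalization of the operator [20]. Thus the rank of the $Sp(N)$ theory can be traded exactly for R-charge in the rank one theory.

### 5.2 $SO(8)$ current correlators

At $b=1$, the three integrated four-point functions of the current multiplet are [5,7]

$$
\mathcal A_N=\partial_{\mu_1}^4\log\mathcal Z_N,\qquad \mathcal B_N=\partial_{\mu_1}^2\partial_{\mu_2}^2\log\mathcal Z_N,\qquad \mathcal C_N=\partial_{\mu_1}\partial_{\mu_2}\partial_{\mu_3}\partial_{\mu_4}\log\mathcal Z_N,
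$$

evaluated at $\mu_f=0$. The last is the $O(8)$-odd correlator found in [1]. Equation (5.2) expresses all three, for any $N$, through the single integral $\mathcal Z_1$.

They also obey closed recursions. At $\mu_f=0$ define

$$
\mathcal G_N=\partial_\tau\partial_{\bar\tau}\log\mathcal Z_N,\qquad \chi_N=\partial^2_{\mu_1}\log\mathcal Z_N,
$$

and let $\nabla^2x_N=x_{N+1}-2x_N+x_{N-1}$. Differentiating (5.3) with respect to the masses gives

$$
\begin{aligned}
\partial_\tau\partial_{\bar\tau}\,\chi_N&=\mathcal G_N\,\nabla^2\chi_N,\\
\partial_\tau\partial_{\bar\tau}\,\mathcal A_N&=\mathcal G_N\big(\nabla^2\mathcal A_N+3(\nabla^2\chi_N)^2\big),\\
\partial_\tau\partial_{\bar\tau}\,\mathcal B_N&=\mathcal G_N\big(\nabla^2\mathcal B_N+(\nabla^2\chi_N)^2\big),\\
\partial_\tau\partial_{\bar\tau}\,\mathcal C_N&=\mathcal G_N\,\nabla^2\mathcal C_N .
\end{aligned} \tag{5.4}
$$

These are $\mathcal N=2$ counterparts of the Laplace-difference equation found in [21] for $\mathcal N=4$ Yang–Mills. The coefficient $\mathcal G_N$ is proportional to the Zamolodchikov metric.

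### 5.3 S-duality and triality

In this subsection we take as input the convergence and crossing symmetry of the Liouville four-point function [22]. Up to a factor symmetric in the external momenta, this function is $\mathcal Z_1$ times the squared modulus of the $\Delta$-independent prefactor in (4.1).

Write $\mu^2=\sum_f\mu_f^2$ and $\tau_2={\rm Im}\,\tau$. The exponent of $\theta_3$ in (4.1) is $-Q^2-2\mu^2$. Crossing therefore says that $\tau_2^{Q^2/2+\mu^2}\mathcal Z_1$ is invariant under $\tau\to-1/\tau$ together with $\lambda_1\leftrightarrow\lambda_3$. By (3.9) it is also invariant under $\tau\to\tau+1$ together with $\mu_4\to-\mu_4$.

Define

$$
\hat{\mathcal Z}_N=\tau_2^{N(N+\kappa)}\mathcal Z_N,\qquad \kappa=\tfrac12Q^2-1+\mu^2 .
$$

Then (5.3) becomes

$$
\pi^2\,\frac{\hat{\mathcal Z}_{N+1}\hat{\mathcal Z}_{N-1}}{\hat{\mathcal Z}_N^2}=\tau_2^2\,\partial_\tau\partial_{\bar\tau}\log\hat{\mathcal Z}_N+\tfrac14N(N+\kappa). \tag{5.5}
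$$

The operator on the right is modular invariant. By induction, every $\hat{\mathcal Z}_N$ is invariant under $SL(2,\mathbb Z)$ acting together with triality.

## 6 The large-$N$ limit and $F^4$ terms

### 6.1 The 7-brane factor

We first put $Z^{(0)}$ in closed form. The result is expected from [3,4] and from the known expansion of the block [23]. We give a short derivation valid to all orders.

By (3.9),

$$
H=1-\frac{D\log Z^{(0)}}{\Delta}+O(\Delta^{-2}).
$$

Virasoro blocks exponentiate [24]: each coefficient of $\log H$ grows at most linearly when $\Delta$, the $h_j$ and the central charge are scaled together. Hence the $1/\Delta$ term is at most quadratic in the $h_j$. By (3.9) it is also invariant under the Weyl group of $SO(8)$.

With $\ell_j=\lambda_j^2$ and $s_n=\sum_fm_f^n$, we can therefore write

$$
\log Z^{(0)}=\sum_{j=1}^3\alpha_j(q)I_j+\beta(q)s_2+\gamma(q), \tag{6.1}
$$

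where

$$
I_1=\textstyle\sum\ell_j^2+6(\ell_1\ell_2+\ell_3\ell_4)=\tfrac12s_4,\qquad I_{2,3}=\tfrac38s_2^2-\tfrac14s_4\mp3\,{\rm Pf},
$$

and ${\rm Pf}=m_1m_2m_3m_4$. The invariants $I_2$ and $I_3$ are obtained from $I_1$ by $\ell_2\leftrightarrow\ell_3$ and $\ell_2\leftrightarrow\ell_4$ respectively.

Now take $\lambda_2=\epsilon_+$ and $a=\lambda_1$. The operator at $z$ is the identity, so (4.1) equals 1. With $\vartheta_2=\theta_2/(2q^{1/4})$, this gives

$$
\log H=-4(\ell_1\log\vartheta_2+\ell_4\log\theta_3+\ell_3\log\theta_4). \tag{6.2}
$$

At the same values, the denominator of $Y_K(a)$ cancels the flavours $m_{1,2}=a\pm\epsilon_+$. Its numerator replaces them by $a\pm\epsilon_-$. So (6.2) is the change in $\log Z^{(0)}$ when $\ell_2$ is lowered from $Q^2/4$ to $Q^2/4-1$.

Put $\varphi_n=\prod_{j\ge1}(1-q^{nj})$, so that $\vartheta_2\theta_3\theta_4=\varphi_2^3$. Comparing with (6.1) gives

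$$
(\alpha_1,\alpha_2,\alpha_3)=\tfrac23(\log\vartheta_2,\log\theta_3,\log\theta_4),\qquad \beta=(1-\tfrac12Q^2)\log\varphi_2 .
$$

Finally, every rectangle contains one of the weights $0,\epsilon_1/2,\epsilon_2/2,\epsilon_+$. If these are the four masses then $Z^{(0)}=1$, which fixes $\gamma$. Using $\vartheta_2=\varphi_4^2/\varphi_2$ and $\theta_3\theta_4=\varphi_2^4/\varphi_4^2$, we obtain

$$
\begin{aligned}
\log Z^{(0)}={}&s_4\log\frac{\varphi_4}{\varphi_2}+s_2^2\log\frac{\varphi_2}{\varphi_4^{1/2}}+2\,{\rm Pf}\,\log\frac{\theta_4}{\theta_3}\\
&+\Big[\frac{(Q^2-1)(Q^2-3)}8-\frac{Q^2-2}2\,s_2\Big]\log\varphi_2 .
\end{aligned} \tag{6.3}
$$

The first line is the holomorphic instanton part of the heterotic $F^4$ threshold, as given in eq. (2.1) of [3], up to the sign convention for the Pfaffian.

### 6.2 Decoupling of the D3-branes

Write (5.1) as

$$
\mathcal Z_N=\mathcal Z_N^{\rm pert}\,|Z^{(0)}|^{-2}\,\langle\!\langle|Z^{(N)}|^2\rangle\!\rangle .
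$$

The average is taken in the perturbative ensemble, whose one-body weight is $\varrho(P)=\nu(P)|\mathfrak q|^{2P^2}$. We show that at $b=1$ and fixed $\tau_2$, each instanton coefficient of this average is $O(e^{-c\sqrt N})$. The constant $c>0$ may depend on the instanton numbers.

Fix $k\geq1$. Each rectangle contributes a factor $(P^2+p_{\bar\alpha}^2)/(P^2+p_\alpha^2)$ for each D3-brane. For complex $b$ near 1, this factor has modulus at most 1 for all real $P$. For $1\le P\le2$ its modulus is at most $1-\eta$, with $\eta>0$.

Individual weights (3.8) can have poles at $b=1$, but the $k$-instanton coefficient $Z^{(N)}_k$ does not. Cauchy's formula on a small circle around $b=1$ therefore gives

$$
|Z^{(N)}_k|\le C_k\prod_i\big(1-\eta\,\mathbf 1_{[1,2]}(P_i)\big), \tag{6.4}
$$

with $C_k$ independent of $N$. The same bound holds for derivatives with respect to $b$ and $\mu_f$.

The ensemble is determinantal. Its kernel $\mathcal K_N$ is the projection onto polynomials in $P^2$ of degree less than $N$. Hence

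$$
\Big\langle\!\!\Big\langle\prod_i\big(1-\eta\mathbf 1_{[1,2]}(P_i)\big)\Big\rangle\!\!\Big\rangle=\det\big(1-\eta\,\mathcal K_N\mathbf 1_{[1,2]}\mathcal K_N\big)\le\exp\Big(-\eta\int_1^2\mathcal K_N(P,P)\,dP\Big).
$$

On the diagonal,

$$
\mathcal K_N(P,P)=\varrho(P)\,\max_h\frac{h(P^2)^2}{\int h^2\varrho},
$$

where the maximum runs over those polynomials. Since $\varrho\le{\rm const}\cdot e^{-\pi\tau_2P^2}$, this is bounded below on $[1,2]$ by a constant times the even Hermite kernel. That kernel grows like $\sqrt N$, which proves the estimate.

Derivatives of the measure with respect to $b$ and $\mu_f$ insert sums of functions that grow at most like $\log(2+P_i)$. Their moments are polynomially bounded in $N$, because rescaling the $P_i$ gives $\langle\!\langle\sum P_i^2\rangle\!\rangle=O(N^2)$. By the Cauchy–Schwarz inequality, the estimate survives these derivatives.

Thus, at every order in $q$ and $\bar q$,

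$$
\log\mathcal Z_N=\log\mathcal Z_N^{\rm pert}-\log|Z^{(0)}|^2+O(e^{-c\sqrt N}). \tag{6.5}
$$

By (6.3), the instanton parts of the correlators are, up to these exponentially small terms,

$$
\begin{aligned}
\mathcal A_N^{\rm inst}&=-12\log\varphi_4+{\rm c.c.},\\
\mathcal B_N^{\rm inst}&=-2\log(\theta_3\theta_4)+{\rm c.c.},\\
\mathcal C_N^{\rm inst}&=2\log\frac{\theta_3}{\theta_4}+{\rm c.c.}=8\sum_{k\ {\rm odd}}q^k\sum_{l|k}\frac1l+{\rm c.c.}
\end{aligned} \tag{6.6}
$$

These are the expressions conjectured in [7]. Their expansions are

$$
12q^4+\dots,\qquad 8q^2+8q^4+\dots,\qquad 8q+\tfrac{32}3q^3+\tfrac{48}5q^5+\dots,
$$

in agreement with eq. (1.11) of [8]. The last line of (6.6) contains the divisor sum that [1] obtained from the heterotic string.

We also obtain one combination of mixed correlators. Write $m=i\mu_A$. The second derivative along the locus (2.3), taken at $b=1$, is $\partial_b^2-\partial_{\mu_A}^2$. Therefore

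$$
\big[(\partial_b^2-\partial_{\mu_A}^2)\,\partial_{\mu_1}^2\log\mathcal Z_N\big]^{\rm inst}=-8\log\varphi_2+{\rm c.c.}+O(e^{-c\sqrt N}). \tag{6.7}
$$

Separately, the two terms receive corrections in powers of $N^{-1/2}$. These were found in [8] to coincide at two instantons, through order $N^{-3/2}$. Equation (6.7) shows that they coincide to all orders in $1/N$ and at every instanton number.

## 7 Conclusions

On the locus $\epsilon_3=-\epsilon_1$, $\epsilon_4=-\epsilon_2$, the only fixed points that contribute to the ADHM integral are sums of distinct rectangles centred on the orientifold plane. This is a finite-$N$ counterpart of the 7-brane saddle point of [1]. Their weights form a Cauchy determinant, and the D3-branes behave as free fermions whose wave functions are Virasoro blocks. The sphere partition function and the integrated current correlators at any rank then follow from those at rank one.

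Two limitations remain.

1. We have not solved the theory away from this locus. The positivity (3.2) is special to it, and elsewhere instantons that leave the 7-branes also contribute. They correspond to the second saddle point of [1], and are needed to obtain the two terms of (6.7) separately.

2. The estimate (6.5) holds coefficient by coefficient and is not uniform in the instanton number. The exponentially small terms are all contained in (5.2), but we have not resummed them.
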